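\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\yy}{\mathbf{y}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\SC}{SC}

\title{Tight bounds on the inefficiency of compromise\\ in opinion formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a compromising opinion formation game, every player has a belief on the real line and expresses an opinion. She pays the largest distance from that opinion to her belief or to one of the $k$ other opinions nearest to her belief. Caragiannis, Kanellopoulos, and Voudouris introduced these games and placed their price of anarchy over pure Nash equilibria between $k+1$ and $4(k+1)$. They asked for its exact value, and whether the price of anarchy over mixed equilibria, for which no upper bound was known, is also linear in $k$. We prove that the pure price of anarchy is exactly $k+1$ for every $k\geq 4$, and that the mixed price of anarchy is exactly $2(k+1)$ for every $k\geq 3$ and exactly $6$ for $k=1$. In the three remaining cases, the upper and lower bounds are now within a factor of $4/3$.
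\end{abstract}

\section{Introduction}\label{sec:intro}
What people say in public depends both on what they believe and on what they hear from others. In the model of \citet{FJ90}, beliefs and opinions are real numbers, and each individual averages her belief with the opinions around her. \citet{BKO15} interpreted this rule as a best response in a game with quadratic costs, and measured how much society loses when opinions are chosen selfishly. \citet{BGM13} let the network depend on the opinions, so that an individual listens to those whose opinions are near her belief.

\citet{CKV22} combined such neighborhoods with a cost that expresses a wish to compromise. In their {\em $k$-compromising opinion formation} ($k$-COF) games, a player has $k$ neighbors and is charged only for her largest disagreement, whether with a neighbor or with her own belief. Their main theorem bounds the price of anarchy over pure Nash equilibria by $4(k+1)$, against a lower bound of $k+1$. For mixed equilibria they proved lower bounds only. They posed two open problems on these quantities: to close the gap for pure equilibria, and to decide whether mixed equilibria admit a linear upper bound. We solve the first for all $k\geq 4$ and the second for all $k$.

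\subsection{Technical contribution}
We show that the price of anarchy of $k$-COF games is exactly $k+1$ over pure equilibria when $k\geq 4$, and exactly $2(k+1)$ over mixed equilibria when $k\geq 3$. The second result needs a new lower bound as well as an upper bound. Table~\ref{tab:results} lists the bounds for all $k$. We do not determine the pure price of anarchy for $k\in\{2,3\}$, or the mixed one for $k=2$.

\begin{table}[h]
\centering
\begin{tabular}{c|cc|cc}
\hline
 & \multicolumn{2}{c|}{Pure equilibria} & \multicolumn{2}{c}{Mixed equilibria}\\
$k$ & Previous & Thms.~\ref{thm:pure}, \ref{thm:lower} & Previous & Thms.~\ref{thm:mixed}, \ref{thm:lower}\\
\hline
$1$ & $3$ & -- & $\geq 6$ & $6$\\
$2$ & $[18/5,\,12]$ & $[18/5,\,4]$ & $\geq 24/5$ & $[6,\,8]$\\
$3$ & $[4,\,16]$ & $[4,\,5]$ & $\geq 5$ & $8$\\
$\geq 4$ & $[k+1,\,4(k+1)]$ & $k+1$ & $\geq k+2$ & $2(k+1)$\\
\hline
\end{tabular}
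\caption{The price of anarchy of $k$-COF games. The previous bounds are from \citet{CKV22}. All lower bounds for pure equilibria, and the lower bound for mixed equilibria with $k=1$, are theirs.}
\label{tab:results}
\end{table}

The earlier analysis goes through the smallest width $w_i$ of a set of $k+1$ beliefs that includes the belief of player $i$. It shows that $\sum_i w_i$ is at most $2(k+1)$ times the optimal social cost, and that player $i$ pays at most $2w_i$ in a pure equilibrium. Each step loses a factor of two.

We remove the first loss with a charging scheme, in which players with a high cost in the optimal state pay for players with a low one. It rests on the fact that a player can be a neighbor of at most $k$ players who need such a payment. For $k\geq 3$, the scheme shows that $\sum_i w_i$ is at most $k+1$ times the optimum. We also prove that the bound $2w_i$ holds in expectation in every mixed equilibrium, by observing that best responses are medians. Together, these facts give the mixed bound.

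The second loss cannot be removed player by player, because a player may pay $3w_i/2$ in a pure equilibrium. We show, however, that whenever a player pays more than the width of a set of $k+1$ players containing her, the set has an additional member whose belief is far from hers. The charging scheme can draw on that member, so we apply it directly to the equilibrium costs.

\subsection{Related work}
The closest work is that of \citet{CKV22}; to our knowledge, its bounds have not been improved since. We quote its results with the numbering of the arXiv version. From it we take the model, the quantities $w_i$, and the two basic properties of equilibria in Lemma~\ref{lem:basic}. Its bound for general $k$ uses linear programming duality. Its tight bound for $k=1$ uses a charging argument that pairs low-cost players with their neighbors, which is a precursor of our scheme. Our lower bound adapts its constructions, in which two randomizing players are placed between two large clusters. The limit on how many players can charge the same neighbor is similar in spirit to the bounded overlap of nearest-neighbor balls \citep{MTTV97}.

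For costs that add up the disagreements, \citet{BKO15} and \citet{BGM13} bound the price of anarchy on undirected networks, and the latter paper also treats nearest-neighbor networks. \citet{CCL16} give bounds for a class of directed networks, and \citet{BHJMM25} for multidimensional opinions. These results do not cover the cost function studied here.

Other work on opinion-dependent networks, going back to \citet{HK02}, concerns dynamics. Recent examples are the study of Markov coevolutionary games by \citet{CLLSH26} and the analysis of median and other ordinal update rules by \citet{HKLS26}.

\subsection{Roadmap}
Section~\ref{sec:prelim} defines the games, and Section~\ref{sec:properties} relates equilibrium costs to beliefs. Section~\ref{sec:charging} develops the charging scheme, which Section~\ref{sec:upper} uses to prove the upper bounds. The lower bounds are in Section~\ref{sec:lower} and the open problems in Section~\ref{sec:open}.

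\section{Definitions and notation}\label{sec:prelim}
A $k$-COF game has $n\geq k+1$ players with real {\em beliefs} $s_1\leq\dots\leq s_n$. Player $i$ chooses an {\em opinion} $z_i\in\R$. Given the opinion vector $\zz$, her {\em neighborhood} $N_i(\zz)$ consists of the $k$ other players whose opinions are nearest to $s_i$. Ties are resolved by an arbitrary fixed rule, so that $N_i(\zz)$ is a function of the opinions $\zz_{-i}$ of the others. Her cost and the {\em social cost} are
\[
\cost_i(\zz)=\max\Big\{|z_i-s_i|,\ \max_{j\in N_i(\zz)}|z_i-z_j|\Big\},
\qquad
\SC(\zz)=\sum_{i=1}^n\cost_i(\zz).
\]

An opinion vector is a {\em pure Nash equilibrium} if no player can lower her cost by changing her opinion. A vector of independent random opinions with finite expected costs is a {\em mixed Nash equilibrium} if no player can lower her expected cost in this way. The {\em price of anarchy} \citep{KP99} over either class is the supremum, over all $k$-COF games and their equilibria in the class, of the ratio of the expected social cost to the minimum social cost.

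For a given $\zz$, let $I_i$ be the smallest interval containing $s_i$ and the opinions of the neighbors of $i$, and let $\rho_i=\max_{j\in N_i(\zz)}|z_j-s_i|$. Neither depends on $z_i$. If $I_i$ has midpoint $X_i$ and length $2h_i$, then
\begin{equation}\label{eq:cost}
\cost_i(\zz)=h_i+|z_i-X_i|.
\end{equation}
Any $k+1$ players include $k$ players other than $i$. Therefore,
\begin{equation}\label{eq:radius}
\rho_i\leq\max\{s_i-A,\ B-s_i\}\quad\text{whenever $k+1$ players have opinions in $[A,B]$.}
\end{equation}

A {\em group} is any set $W$ of $k+1$ players. Its {\em ends} are its members $p$ and $q$ of smallest and largest index, and its {\em width} is $D(W)=s_q-s_p$. We write $w_i$ for the minimum width of a group containing $i$, and $x^+$ for $\max\{x,0\}$. The following example shows that an equilibrium cost can exceed $w_i$.

\begin{example}\label{ex:excess}
Let $k=2$. Three players have belief and opinion $-3/2$, player $i$ has belief and opinion $0$, two players have belief $1$ and opinion $3/2$, and three players have belief and opinion $2$. Resolve ties so that $I_i=[-3/2,3/2]$ and each player with belief $1$ has the interval $[1,2]$. Every opinion is the midpoint of its owner's interval, so this is a pure Nash equilibrium. Player $i$ has cost $3/2$, although $w_i=1$.
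\end{example}

\section{Properties of equilibria}\label{sec:properties}

\subsection{Pure equilibria}
Throughout this subsection, $\zz$ is a pure Nash equilibrium and $c_i=\cost_i(\zz)$. The first lemma is due to \citet[Lemmas 1 and 2]{CKV22}; we include a proof for completeness.

\begin{lemma}\label{lem:basic}
For every player $i$, $I_i=[z_i-c_i,z_i+c_i]$. If $s_i<s_j$, then $z_i\leq z_j$.
\end{lemma}

\begin{proof}
The first statement follows from (\ref{eq:cost}). Let $s_i<s_j$, and suppose that $\xi=\min I_j$ is smaller than $\min I_i$. Then $\xi<s_i<s_j$, so $\xi$ is the opinion of a neighbor of $j$ who is not in $N_i(\zz)\cup\{i\}$. Hence $\rho_i\leq s_i-\xi$, and $I_i\subseteq(\xi,2s_i-\xi]$. Since $I_i$ contains $k+1$ opinions, (\ref{eq:radius}) gives $\rho_j<s_j-\xi$, a contradiction. Thus $\min I_i\leq\min I_j$. Symmetrically, $\max I_i\leq\max I_j$, and so $z_i\leq z_j$.
\end{proof}

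By relabeling players with equal beliefs, we assume that $z_1\leq\dots\leq z_n$. Lemma~\ref{lem:basic} also gives
\begin{equation}\label{eq:rho}
|z_i-s_i|\leq c_i,\qquad \rho_i=c_i+|z_i-s_i|,\qquad I_i\subseteq[s_i-\rho_i,s_i+\rho_i].
\end{equation}
We say that $j$ {\em sees} $i$ if $i\in N_j(\zz)\cup\{j\}$. If $j$ sees $i$, then $|z_i-z_j|\leq c_j$; otherwise $|z_i-s_j|\geq\rho_j$. A point $\xi$ is a {\em left barrier} for $j$ if $\xi\leq s_j-\rho_j$, and a {\em right barrier} for $j$ if $\xi\geq s_j+\rho_j$. Each statement below has a mirror image, obtained by reflecting the line and reversing the indices, and we use the same reference for both.

\begin{lemma}\label{lem:barrier}
Let $j$ be any player.
\begin{enumerate}
\item[(a)] If $\xi$ is a left barrier for $j$, then $z_j+c_j\leq 2s_j-\xi$ and $2z_j\leq 3s_j-\xi$.
\item[(b)] If $z_i\leq z_j$ and $j$ does not see $i$, then $z_i$ is a left barrier for $j$.
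\item[(c)] If $k+1$ players have opinions in $[\xi,B]$, where $B\leq z_j$ or $B<z_j+c_j$, then $\xi$ is a left barrier for $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we have $z_j+c_j\leq s_j+\rho_j\leq 2s_j-\xi$ and $c_j\geq z_j-s_j$. If $c_j=0$, then $s_j=z_j$ and $\rho_j=0$, so (b) and (c) are immediate. If $c_j>0$, then $z_i$ in (b) and $B$ in (c) are strictly smaller than $s_j+\rho_j$. Now (b) follows from $|z_i-s_j|\geq\rho_j$, and (c) from (\ref{eq:radius}).
\end{proof}

Although one member of a group may pay more than its width, the two ends cannot do so on average.

\begin{lemma}\label{lem:ends}
Let $W$ be a group with ends $p<q$ and width $D$.
\begin{enumerate}
\item[(a)] $c_q\leq 2s_q-z_p-z_q$ and $c_p\leq z_p+z_q-2s_p$. In particular, $c_p+c_q\leq 2D$.
\item[(b)] $2z_q+z_p\leq 3s_q$ and $2z_p+z_q\geq 3s_p$.
\item[(c)] For every $i\in W$, $z_p$ is a left barrier for $i$ or $z_q$ is a right barrier for $i$. Moreover, $\rho_i\leq 2D$.
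\end{enumerate}
\end{lemma}

\begin{proof}
All opinions of $W$ lie in $[z_p,z_q]$. By Lemma~\ref{lem:barrier}(c), $z_p$ is a left barrier for $q$ and $z_q$ is a right barrier for $p$. So (a) and (b) follow from Lemma~\ref{lem:barrier}(a). The inequalities in (b) imply $z_q\leq s_q+D$ and $z_p\geq s_p-D$. By (\ref{eq:radius}), $\rho_i\leq\max\{s_i-z_p,z_q-s_i\}\leq 2D$, which proves (c).
\end{proof}

\begin{lemma}\label{lem:pair}
Let $i$ and $j$ be distinct players.
\begin{enumerate}
\item[(a)] If $z_j\geq z_i+c_i$, then $2s_j\geq z_i+z_j$.
\item[(b)] Let $z_j$ be a right barrier for $i$. If $j$ sees $i$, then $c_i\leq c_j$. Otherwise, $c_i+c_j\leq 2(s_j-s_i)$ and $2c_i\leq 3(s_j-s_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts, $z_j\geq z_i+c_i$. Suppose first that $j$ sees $i$. Then $c_j\geq z_j-z_i\geq c_i$, as claimed in (b). Lemma~\ref{lem:barrier}(c), applied to $I_i$, shows that $z_i-c_i$ is a left barrier for $j$. Hence $2s_j\geq z_j+c_j+z_i-c_i\geq z_i+z_j$, as claimed in (a).

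Suppose now that $j$ does not see $i$. Then $z_i$ is a left barrier for $j$, so
\[
2s_j\geq z_i+z_j+c_j\qquad\text{and}\qquad 3s_j\geq z_i+2z_j.
\]
The first inequality gives (a). For (b), substitute $z_j\geq s_i+c_i+|z_i-s_i|$ into both.
\end{proof}

The next lemma describes what must happen when a player pays more than the width of a group. Its last inequality is tight in Example~\ref{ex:excess}.

\begin{lemma}\label{lem:witness}
Let $W$ be a group with ends $p<q$ and width $D$, and let $i\in W$ satisfy $c_i>D$. Then there is a player $j\in W\setminus\{p,q,i\}$ such that
\[
c_j\leq 2|s_j-s_i|\qquad\text{and}\qquad c_i\leq D+\tfrac12|s_j-s_i|.
\]
\end{lemma}

\begin{proof}
Translate the line so that $s_i=0$, and write $c=c_i$ and $z=z_i$.

\paragraph{Step 1: the choice of $j$.}
By Lemma~\ref{lem:ends}(c), $c+|z|=\rho_i\leq 2D<2c$. So $s_i$ lies in the interior of $I_i$, and both endpoints of $I_i$ are opinions of neighbors of $i$. Player $i$ sees everyone whose opinion is in the interior of $I_i$, so there are at most $k-1$ such players. Thus at least two members of $W$ have opinions outside the interior.

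If both $z_p\leq z-c$ and $z_q\geq z+c$, then Lemma~\ref{lem:pair}(a) gives $2D\geq z_q-z_p\geq 2c$, a contradiction. By symmetry, we may assume that $z_p>z-c$. Let $j$ be the member of $W$ with the second largest index. Then $z_j\geq z+c$, and hence $p\leq i<j<q$. Since $z_p$ is not a left barrier for $i$, Lemma~\ref{lem:ends}(c) shows that $z_q$ is a right barrier for $i$. Let $r$ be a neighbor of $i$ with opinion $z+c$; she need not belong to $W$. To summarize,
\begin{equation}\label{eq:setup}
z_p>z-c,\qquad z_j\geq z_r=c+z,\qquad z_q\geq c+|z|,\qquad s_p\leq 0\leq s_j\leq s_q\leq D<c.
\end{equation}

\paragraph{Step 2: bounds on the ends.}
By (\ref{eq:setup}), $2s_q<2c\leq z_r+z_q\leq z_j+z_q$. Applying Lemma~\ref{lem:pair}(a) to the players $j$ and $q$, we obtain
\begin{equation}\label{eq:q-inside}
z_q<z_j+c_j.
\end{equation}
Also, $q$ sees $r$, since otherwise Lemma~\ref{lem:barrier}(a,b) would give $2s_q\geq z_r+z_q$. Therefore,
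\begin{equation}\label{eq:cq}
c_q\geq z_q-z_r\geq-2z.
\end{equation}
If $q$ does not see $i$, then Lemma~\ref{lem:pair}(b) gives $2s_q\geq c+c_q\geq c-2z$. If $q$ sees $i$, then Lemma~\ref{lem:ends}(a) and $z_p+z_q\geq 0$ give $2s_q\geq c_q\geq z_q-z\geq c-2z$. Since $s_p>s_q-c$, in both cases
\begin{equation}\label{eq:sq}
2s_q\geq c-2z\qquad\text{and}\qquad 2s_p>-c-2z.
\end{equation}

\paragraph{Step 3: $c_j\leq 2s_j$.}
We first show that $z_p+z_r\geq 0$. For $z\geq 0$ this follows from (\ref{eq:setup}). For $z<0$ there are three cases.
\begin{itemize}
\item Player $p$ sees $r$. By Lemma~\ref{lem:ends}(a) and (\ref{eq:cq}), $z_r-z_p\leq c_p\leq 2D-c_q<2c+2z=2z_r$.
\item Player $p$ does not see $i$. Then $z$ is a right barrier for $p$. By Lemma~\ref{lem:barrier}(a) and (\ref{eq:sq}), $z_p\geq 2s_p-z>-c-3z>-z_r$.
\item Player $p$ sees $i$ but not $r$. Then $c_p\geq z-z_p$, and $z_r$ is a right barrier for $p$. Hence $2z_p-z\geq z_p-c_p\geq 2s_p-z_r$. By (\ref{eq:sq}), $2z_p\geq 2s_p-c>-2z_r$.
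\end{itemize}
By (\ref{eq:q-inside}) and Lemma~\ref{lem:barrier}(c), applied to $[z_p,z_q]$, the point $z_p$ is a left barrier for $j$. Thus $c_j\leq 2s_j-z_p-z_j\leq 2s_j-z_p-z_r\leq 2s_j$.

\paragraph{Step 4: $c\leq D+s_j/2$.}
Suppose first that $j$ sees $i$. Then $c_j\geq c$, so Step 3 gives $s_j\geq c/2$, and it suffices to show that $D\geq 3c/4$.
\begin{itemize}
\item If $q$ sees $i$, then $c_q\geq z_q-z$, and Lemma~\ref{lem:ends}(a) gives $2s_q\geq z_p+2z_q-z$. Together with $3s_p\leq 2z_p+z_q$ and $s_p\leq 0$, this yields $4D\geq 4s_q-3s_p\geq 3z_q-2z\geq 3c$.
\item If $q$ does not see $i$, then $z$ is a left barrier for $q$, so $I_q\subseteq[z,2s_q-z]$. By (\ref{eq:radius}) and $s_j\leq s_q$, we get $2s_q-z\geq s_j+\rho_j\geq z_j+c_j\geq 2c+z$. Adding the first inequality of (\ref{eq:sq}) gives $4s_q\geq 3c$.
\end{itemize}
Suppose now that $j$ does not see $i$, so that $z_j+c_j\leq 2s_j-z$. By (\ref{eq:rho}), and by (\ref{eq:radius}) applied to $I_j$,
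\[
2(z_q-s_q)\leq\rho_q\leq\max\{z_j+c_j-s_q,\ s_q-z_j+c_j\}.
\]
If the first term attains the maximum, then $2c\leq 2z_q+z\leq s_q+2s_j\leq 2s_q+s_j$. If the second does, then
\[
4c\leq 2z_q+2z_j\leq 3s_q+z_j+c_j\leq 3s_q+2s_j-z\leq 4s_q+2s_j,
\]
where the last step uses $-z\leq s_q$, a consequence of (\ref{eq:sq}). In both cases, $c\leq s_q+s_j/2\leq D+s_j/2$.
\end{proof}

\subsection{Mixed equilibria}
The realized opinions in a mixed equilibrium need not be midpoints, so the lemmas above do not apply. Instead, we bound the supports of the strategies.

\begin{lemma}\label{lem:mixed}
In every mixed Nash equilibrium $\zz$, every player $i$ has $\EE[\cost_i(\zz)]\leq 2w_i$.
\end{lemma}

\begin{proof}
By (\ref{eq:cost}), a player $j$ who expresses $\zeta$ has expected cost $\varphi_j(\zeta)=\EE[h_j]+\EE|\zeta-X_j|$. By independence, her equilibrium cost is $\EE[\varphi_j(z_j)]$. This is finite, so $h_j$ and $X_j$ are integrable. The equilibrium condition then says that $z_j$ almost surely minimizes $\varphi_j$. The minimizers of $\varphi_j$ are the medians of $X_j$, which form a bounded interval.

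Let $W$ be a group containing $i$ with width $w_i$. Let $\Delta$ be the least number such that, almost surely, $|z_j-s_j|\leq\Delta$ for all $j\in W$. We have just shown that $\Delta$ is finite. For $j\in W$, the other $k$ members of $W$ almost surely have opinions within $w_i+\Delta$ of $s_j$, so $\rho_j\leq w_i+\Delta$. The interval $I_j$ contains $s_j$ and lies in $[s_j-\rho_j,s_j+\rho_j]$. Hence, almost surely,
\[
|X_j-s_j|\leq\rho_j/2\leq(w_i+\Delta)/2.
\]
Every median of $X_j$ obeys the same bound, and therefore so does $z_j$. Thus $\Delta\leq(w_i+\Delta)/2$, that is, $\Delta\leq w_i$. Finally, $\EE[\cost_i(\zz)]\leq\varphi_i(s_i)=\EE[\rho_i]\leq w_i+\Delta\leq 2w_i$.
\end{proof}

\section{A charging scheme}\label{sec:charging}
Suppose that each player $i$ has a {\em demand} $d_i\geq 0$, and that
\begin{equation}\label{eq:demand}
d_p+d_q\leq 2D(W)\quad\text{for every group $W$ with ends $p$ and $q$.}
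\end{equation}
We will use two choices of demands. The costs in a pure equilibrium satisfy (\ref{eq:demand}) by Lemma~\ref{lem:ends}(a), and the widths $w_i$ satisfy it by definition.

Fix a number $\alpha\geq 4$ and an arbitrary deterministic opinion vector $\yy$. Write $t_i=\cost_i(\yy)$, and let $G_i$ be the group $N_i(\yy)\cup\{i\}$. For every $j\in G_i$,
\begin{equation}\label{eq:y}
|s_i-y_i|\leq t_i,\qquad |y_j-y_i|\leq t_i,\qquad |s_i-y_j|\leq 2t_i.
\end{equation}
The {\em balance} of player $i$ is $v_i=\alpha t_i-d_i$. Our goal is to show that $\sum_i v_i\geq 0$. A player with $v_i<0$ is a {\em debtor}, with {\em debt} $u_i=-v_i$. All other players are {\em donors}. If $G_i$ has ends $p$ and $q$, then (\ref{eq:y}) gives $t_p+t_q\geq D(G_i)-2t_i$. By (\ref{eq:demand}),
\begin{equation}\label{eq:endbalance}
v_p+v_q\geq(\alpha-2)D(G_i)-2\alpha t_i.
\end{equation}

For a donor $a$, let $K_a$ be the set of debtors $i$ with $a\in G_i$. These are the players whom $a$ will pay.

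\begin{lemma}\label{lem:crowd}
Let $a$ be a donor. Any two players $i,j\in K_a$ satisfy $d_i+d_j>2|s_i-s_j|$. Moreover, $|K_a|\leq k$, and if $|K_a|=k$, then every player $b\notin K_a$ is an end of the group $K_a\cup\{b\}$.
\end{lemma}

\begin{proof}
Every $i\in K_a$ has $|s_i-y_a|\leq 2t_i\leq\alpha t_i/2<d_i/2$, which gives the first statement. By (\ref{eq:demand}), no group has both ends in $K_a$. The other statements follow.
\end{proof}

We call a donor $a$ {\em full} if $|K_a|=k$. Dividing each donor's balance into $k$ equal parts will be enough for $\alpha=k+2$. To reach $\alpha=k+1$ we must divide it into $k-1$ parts, so full donors need a different rule. For $k\geq 3$, let
\[
\theta=\frac{k+1}{2(k-1)}.
\]
We use the following two conditions.
\begin{enumerate}
\item[(C1)] For every debtor $i$, if $p$ and $q$ are the ends of $G_i$, then
\[
v_p+v_q+\sum_{j\in G_i\setminus\{p,q\}}v_j^+\geq(\alpha-2)u_i.
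\]
\item[(C2)] For every full donor $a$, every $b\notin K_a$, and every $i\in K_a$, if $m$ is the end of $K_a\cup\{b\}$ other than $b$, then
\[
D(K_a\cup\{b\})-\theta|s_m-y_a|\geq d_i/2-(k-3)\theta t_i.
\]
\end{enumerate}

\begin{lemma}\label{lem:charging}
We have $\sum_i d_i\leq\alpha\SC(\yy)$ in each of the following situations.
\begin{enumerate}
\item[(a)] $k\geq 2$, $\alpha=k+2$, and every debtor $i$ satisfies $\sum_{j\in G_i}v_j^+\geq ku_i$. The last condition is implied by (C1).
\item[(b)] $k\geq 3$, $\alpha=k+1$, and both (C1) and (C2) hold.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to define nonnegative payments so that every donor pays at most her balance and every debtor receives at least her debt. For (a), each donor $a$ pays $v_a/k$ to each member of $K_a$, which she can afford by Lemma~\ref{lem:crowd}.

For (b), we begin with an estimate. Let $a$ be a full donor and $b\notin K_a$. Let $m$ be the other end of $K_a\cup\{b\}$, let $D$ be the width of this group, and let $g=|s_m-y_a|$. By (\ref{eq:y}), $t_m\geq g/2$ and $t_b\geq|s_b-y_b|\geq D-g-|y_b-y_a|$. Together with (\ref{eq:demand}), this gives
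\begin{equation}\label{eq:share}
\frac{v_b+v_m}{k-1}\geq D-\theta g-2\theta|y_b-y_a|.
\end{equation}
When $b=a$, we denote the player $m$ by $m(a)$. In this case the right-hand side of (\ref{eq:share}) is nonnegative, because $(k-1)\theta g\leq\alpha t_m<d_m\leq 2D\leq(k-1)D$.

The payments are as follows. A donor $a$ who is not full pays $v_a/(k-1)$ to each member of $K_a$. A full donor $a$ pays the whole debt of $m(a)$, and pays $(v_a+v_{m(a)})/(k-1)$ to each of the other $k-1$ members of $K_a$. All payments are nonnegative, and no donor exceeds her balance.

Consider a debtor $i$. We may assume that $i\neq m(a)$ for every full donor $a$, since otherwise her debt is paid. There are three cases.

\paragraph{Case I: $G_i$ contains no full donor.}
Player $i$ receives $\sum_{j\in G_i}v_j^+/(k-1)$, which is at least $u_i$ by (C1).

\paragraph{Case II: $G_i=K_a\cup\{a\}$ for a full donor $a$.}
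The ends of $G_i$ are $a$ and $m(a)$, and its other members are debtors. So (C1) reads $v_a+v_{m(a)}\geq(k-1)u_i$, and the payment from $a$ suffices.

\paragraph{Case III: $G_i$ contains a full donor $a$ and a player $b\notin K_a\cup\{a\}$.}
Let $F=d_i/2-(k-3)\theta t_i$. By (\ref{eq:share}) and (C2), every full donor in $G_i$ pays $i$ at least $F$. This applies to $a$, and also to $b$ if she is a full donor. Otherwise, $b$ pays $i$ exactly $v_b^+/(k-1)$, which is zero if $b$ is a debtor. Let $m$ be the other end of $K_a\cup\{b\}$. Since $v_m<0$ and $|y_b-y_a|\leq 2t_i$, (\ref{eq:share}) and (C2) give
\[
\frac{v_b^+}{k-1}\geq\frac{v_b+v_m}{k-1}\geq F-4\theta t_i.
\]
In either event, $i$ receives at least $2F-4\theta t_i=d_i-2(k-1)\theta t_i=u_i$.
\end{proof}

\section{Upper bounds on the price of anarchy}\label{sec:upper}
It remains to verify the hypotheses of Lemma~\ref{lem:charging} for our two choices of demands. We keep the notation of Section~\ref{sec:charging}.

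\subsection{Pure equilibria}

\begin{theorem}\label{thm:pure}
Let $\zz$ be a pure Nash equilibrium of a $k$-COF game, and let $\yy$ be any opinion vector. Then $\SC(\zz)\leq(k+1)\SC(\yy)$ if $k\geq 4$, and $\SC(\zz)\leq(k+2)\SC(\yy)$ if $k\in\{2,3\}$.
\end{theorem}

\begin{proof}
We label the players as in Section~\ref{sec:properties} and use the demands $d_i=c_i=\cost_i(\zz)$. We take $\alpha=k+1$ if $k\geq 4$, and $\alpha=k+2$ otherwise.

\paragraph{Condition (C1).}
Let $i$ be a debtor, and let $G_i$ have ends $p,q$ and width $D$. If $c_i\leq D$, then (\ref{eq:endbalance}) and $\alpha\geq 4$ give $v_p+v_q\geq(\alpha-2)(c_i-\alpha t_i)$, so the inequality in (C1) holds for $i$.

If $c_i>D$, take $j\in G_i\setminus\{p,q,i\}$ from Lemma~\ref{lem:witness} and let $x=|s_j-s_i|$. By (\ref{eq:y}), $t_j\geq x-2t_i$. Since $c_j\leq 2x$, we get $v_j\geq(\alpha-2)x-2\alpha t_i$. Therefore,
\[
v_p+v_q+v_j^+\geq v_p+v_q+\frac{v_j}{2}\geq(\alpha-2)\Big(D+\frac x2\Big)-3\alpha t_i\geq(\alpha-2)c_i-3\alpha t_i.
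\]
This is at least $(\alpha-2)u_i$ when $\alpha\geq 5$. So (C1) holds for all $k\geq 3$.

\paragraph{The cases $k=2$ and $k=3$.}
For $k=3$, the theorem now follows from Lemma~\ref{lem:charging}(a). For $k=2$, we still have to check the hypothesis of that lemma for a debtor $i$ with $c_i>D$. Since $G_i$ has only three members, Lemma~\ref{lem:witness} implies that $i$ is one of its ends. Let $b$ be the other end. By (\ref{eq:y}), $t_i+t_b\geq D-t_i$. Using $c_i+c_b\leq 2D$, we obtain $v_i+v_b\geq 2D-4t_i\geq c_i-4t_i=u_i$. Thus $v_b\geq 2u_i$, as required.

\paragraph{Condition (C2) for $k\geq 4$.}
Let $a$ be a full donor, $b\notin K_a$, and $i\in K_a$. Let the group $K_a\cup\{b\}$ have ends $p<q$ and width $D$. By symmetry, assume that $b=q$, so that $p\in K_a$. Put $g=|s_p-y_a|$. For $k\geq 4$ we have $\theta\leq 5/6\leq(k-3)\theta$, so it suffices to prove that
\begin{equation}\label{eq:goal}
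6D-5g+5t_i\geq 3c_i.
\end{equation}
Since $i,p\in K_a$ and $\alpha\geq 5$, (\ref{eq:y}) gives
\begin{equation}\label{eq:small}
5t_i<c_i,\qquad 5g\leq 10t_p<2c_p,\qquad |(s_i-s_p)-g|\leq 2t_i.
\end{equation}
By Lemma~\ref{lem:ends}(c), one of the following cases applies.

\paragraph{Case I: $z_q$ is a right barrier for $i$.}
Let $Y=s_q-s_i$. By Lemma~\ref{lem:pair}(b), $c_i\leq c_q$ or $2c_i\leq 3Y$. If $c_i\leq c_q$, then Lemma~\ref{lem:ends}(a) and (\ref{eq:small}) give $6D\geq 3c_p+3c_q\geq 5g+3c_i$. If $2c_i\leq 3Y$, we use $g\leq D-Y+2t_i$ and $D\geq Y$ to obtain
\[
6D-5g+5t_i\geq D+5Y-5t_i\geq 6Y-c_i\geq 3c_i.
\]

\paragraph{Case II: $z_p$ is a left barrier for $i$.}
Here $p\neq i$, because $c_i>0$ implies $|z_i-s_i|<\rho_i$. By Lemma~\ref{lem:crowd}, $c_i+c_p>2(s_i-s_p)$. So Lemma~\ref{lem:pair}(b) forces $c_i\leq c_p$. Using $c_i\leq\rho_i\leq s_i-z_p$, Lemma~\ref{lem:ends}(a,b), and (\ref{eq:small}), we get
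\[
2c_p+c_i\leq 2z_q+z_p-4s_p+s_i\leq 3D+(s_i-s_p)\leq 3D+g+2t_i.
\]
Since $7g\leq 3c_p$, it follows that
\[
6D-5g+5t_i\geq 4c_p+2c_i-7g\geq c_p+2c_i\geq 3c_i.
\]

Thus (\ref{eq:goal}) holds in both cases, and Lemma~\ref{lem:charging}(b) completes the proof.
\end{proof}

\subsection{Mixed equilibria}
Let $\alpha_1=3$, $\alpha_2=4$, and $\alpha_k=k+1$ for $k\geq 3$. For $k\geq 2$, the next lemma improves on the factor $2(k+1)$ of \citet[Lemma 11]{CKV22}.

\begin{lemma}\label{lem:width}
Every opinion vector $\yy$ of a $k$-COF game satisfies $\sum_i w_i\leq\alpha_k\SC(\yy)$.
\end{lemma}

\begin{proof}
For $k=1$ we have $w_i=\min_{j\neq i}|s_i-s_j|$, and the statement is Lemma 13 of \citet{CKV22}. For $k\geq 2$, we use the demands $d_i=w_i$ and $\alpha=\alpha_k$. Since $w_i\leq D(G_i)$ and $\alpha\geq 4$, (\ref{eq:endbalance}) implies (C1). Lemma~\ref{lem:charging}(a) settles the case $k=2$.

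For $k\geq 3$, let $a,b,i,m$ be as in (C2), and let $D=D(K_a\cup\{b\})$. Both $w_i$ and $w_m$ are at most $D$. As $m\in K_a$,
\[
\theta|s_m-y_a|\leq 2\theta t_m=\frac{\alpha t_m}{k-1}\leq\frac{w_m}{k-1}\leq\frac D2.
\]
Hence $D-\theta|s_m-y_a|\geq D/2\geq w_i/2$. So (C2) holds, and Lemma~\ref{lem:charging}(b) applies.
\end{proof}

\begin{theorem}\label{thm:mixed}
Over mixed Nash equilibria, $k$-COF games have price of anarchy at most $2(k+1)$ for $k\geq 3$, at most $8$ for $k=2$, and at most $6$ for $k=1$.
\end{theorem}

\begin{proof}
For every mixed Nash equilibrium $\zz$ and every opinion vector $\yy$, Lemmas~\ref{lem:mixed} and~\ref{lem:width} give $\EE[\SC(\zz)]\leq 2\sum_i w_i\leq 2\alpha_k\SC(\yy)$.
\end{proof}

\section{Lower bounds on the price of anarchy}\label{sec:lower}
\citet[Theorems 21 and 22]{CKV22} prove a lower bound of $6$ for mixed equilibria with $k=1$, and lower bounds of $18/5$ and $k+1$ for pure equilibria with $k=2$ and $k\geq 3$, respectively. In their mixed construction for larger $k$, essentially only the two randomizing players pay more than in the pure equilibrium. In the game below, two randomizing players double the costs of $k+1$ players. The same game recovers their bound of $k+1$.

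\begin{theorem}\label{thm:lower}
For $k\geq 2$, $k$-COF games have price of anarchy at least $2(k+1)$ over mixed Nash equilibria and at least $k+1$ over pure Nash equilibria.
\end{theorem}

\begin{proof}
Fix $\epsilon\in(0,1/4)$. The game has a set $L$ of $k+1$ players with belief $-2+2\epsilon$, a set $M$ of $k$ players with belief $0$, a player $r$ with belief $1$, and a set $R$ of $k+1$ players with belief $3-2\epsilon$. In all the states below, the players of $L\cup R$ express their beliefs. They have cost zero and so have no reason to deviate.

If all players of $M\cup\{r\}$ express $0$, then $r$ has neighborhood $M$ and cost $1$, and everyone else has cost zero. The optimal social cost is therefore at most $1$.

Fix a player $m\in M$. Let the other players of $M$ express $-1+\epsilon$. Independently and uniformly, let $m$ choose from $\{-1+\epsilon,-1+3\epsilon\}$ and let $r$ choose from $\{2-3\epsilon,2-\epsilon\}$. We check that this is a mixed Nash equilibrium.

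The neighbors of a player $i\in M$ are the other $k-1$ players of $M$ and one more player. If $z_r=2-\epsilon$, this last neighbor is in $L$, and $I_i=[-2+2\epsilon,0]$. If $z_r=2-3\epsilon$, the last neighbor is $r$; then $I_i$ has right endpoint $2-3\epsilon$ and a positive midpoint. So the expected cost of any opinion $\zeta$ is at least
\[
\tfrac12(\zeta+2-2\epsilon)+\tfrac12(2-3\epsilon-\zeta)=2-\tfrac52\epsilon.
\]
Equality holds for all $\zeta\in[-1+\epsilon,0]$, and this range contains every opinion that $i$ uses.

Now consider player $r$. If $z_m=-1+\epsilon$, all her neighbors are in $R$, and $I_r=[1,3-2\epsilon]$. If $z_m=-1+3\epsilon$, her neighbors are $m$ and $k-1$ players of $R$, and $I_r=[-1+3\epsilon,3-2\epsilon]$. So the expected cost of any opinion $\zeta$ is at least
\[
\tfrac12(3-2\epsilon-\zeta)+\tfrac12(\zeta+1-3\epsilon)=2-\tfrac52\epsilon.
\]
Equality holds for all $\zeta\in[1+\epsilon/2,2-\epsilon]$, and this range contains both of her opinions. We thus have a mixed Nash equilibrium with expected social cost $(k+1)(2-5\epsilon/2)$.

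Finally, let all players of $M$ express $-1+\epsilon$, and let $r$ express $2-\epsilon$. Their intervals are $[-2+2\epsilon,0]$ and $[1,3-2\epsilon]$, respectively, and each opinion is the midpoint. This is a pure Nash equilibrium with social cost $(k+1)(1-\epsilon)$. Both bounds follow as $\epsilon\to 0$.
\end{proof}

\section{Open problems and extensions}\label{sec:open}
Three entries of Table~\ref{tab:results} remain open. The pure price of anarchy lies in $[18/5,4]$ for $k=2$ and in $[4,5]$ for $k=3$, and the mixed price of anarchy lies in $[6,8]$ for $k=2$. Our scheme needs $\alpha\geq 4$ in Lemma~\ref{lem:crowd}, and $\alpha\geq 5$ to make use of the player supplied by Lemma~\ref{lem:witness}. Closing these gaps may require payments between players who are not neighbors.

Many bounds for mixed equilibria extend to coarse correlated equilibria through smoothness \citep{R15}. Theorem~\ref{thm:mixed} has no such extension. Take $k+1$ players with belief $0$, so that the optimal social cost is zero, and let them all express the same uniformly random element of $\{-1,1\}$. Each player pays $1$, and a fixed deviation $\zeta$ costs at least $(|\zeta-1|+|\zeta+1|)/2\geq 1$ in expectation. This is a coarse correlated equilibrium with positive social cost.

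Lastly, our proofs use the order of the line. It would be interesting to find the price of anarchy when beliefs and opinions are points in a space of higher dimension.

\end{document}
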